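\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Colombo's Determinant Problem by Row Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that, for $N\geq2$ distinct real
nodes and a positive integer $D$,
\[
 \det[(x_j-x_i)^D]\neq0
 \quad\Longleftrightarrow\quad
 D\geq N-1\ \text{and}\ ND\ \text{is even}.
\]
For odd $D$, row and column operations turn the Pfaffian into an integral
of the same Pfaffian with $N$ and $D$ both lowered by two. Ma's strict sign
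theorem follows by induction. The same operations and one Schur complement
settle even $D$. The proof uses no splines, no root counting, and no results
on distance matrices.
\end{abstract}

\maketitle

\section{Introduction and main theorem}\label{sec:intro}

To a list $x=(x_1,\ldots,x_N)$ of distinct real nodes and a positive integer
$D$ we attach the matrix
\[
 A_{N,D}(x)=\bigl((x_j-x_i)^D\bigr)_{i,j=1}^{N}.
\]
Its determinant does not depend on the order of the nodes, so all lists
below are strictly increasing. Our purpose is an elementary proof of the
following classification, stated in this generality by Ma
\cite[Theorem~1.1]{Ma}.

\begin{theorem}[Colombo's determinant problem]\label{thm:colombo}
For integers $N\geq2$, $D\geq1$ and real nodes $x_1<\cdots<x_N$, the matrix
$A_{N,D}(x)$ is nonsingular if and only if $D\geq N-1$ and at least one of
$N$ and $D$ is even.
\end{theorem}

Colombo met these matrices in 1928 while studying a Goursat problem for
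hyperbolic equations, and he conjectured their nonsingularity for even $N$
and $D\geq N-1$; see \cite{LTWL,Ma} for the history. Even exponents are
covered by the work of Dyn, Goodman, and Micchelli on the matrices
$(|x_i-x_j|^\alpha)$ \cite{DGM}. For even $N$ and $D=N-1$, Torelli's identity
evaluates the Pfaffian \cite[Corollary~5.2]{EF}.

The larger odd exponents were settled in 2026 in two ways. Ma \cite{Ma}
determined the sign of the Pfaffian by means of B-splines, the total
nonnegativity of a coefficient matrix, and a Volterra recurrence. Li, Tie,
Wang, and Liu \cite{LTWL} gave the shortest earlier proof of nonsingularity
that we know. They turn a kernel vector into a binary form with too many
real linear factors, and the contradiction comes from the
Sylvester--Reznick bound on real Waring length
\cite[Theorem~3.2]{Reznick}, which they quote. They do not determine the
sign of the Pfaffian. Both papers take the even exponents from the
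literature on distance matrices.

We prove both halves of the classification directly. The first is
\cite[Theorem~1.2]{Ma}, with the normalization
$\Pf\left(\begin{smallmatrix}0&a\\-a&0\end{smallmatrix}\right)=a$. The
second is the part of \cite{DGM} that is needed.

\begin{theorem}[Odd exponents]\label{thm:odd}
If $m\geq1$, $x_1<\cdots<x_{2m}$, and $D\geq2m-1$ is odd, then
\[
 (-1)^{\binom m2}\Pf A_{2m,D}(x)>0,
 \qquad\text{and hence}\qquad \det A_{2m,D}(x)>0.
\]
\end{theorem}

\begin{theorem}[Even exponents]\label{thm:even}
If $N\geq2$, $x_1<\cdots<x_N$, and $D\geq N-1$ is even, then
$\det A_{N,D}(x)\neq0$. For odd $N$ the determinant is positive.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:colombo}]
The binomial theorem writes $A_{N,D}(x)$ as a sum of $D+1$ matrices of rank
at most one, so nonsingularity requires $D\geq N-1$. Transposition
multiplies the matrix by $(-1)^D$, so the determinant vanishes when $ND$ is
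odd. Theorems~\ref{thm:odd} and~\ref{thm:even} give the converse.
\end{proof}

The argument has three steps.
\begin{enumerate}
\item Scaling the rows and columns sends the last node to infinity.
Subtracting neighboring rows and columns then lowers both the order and the
exponent by two.
\item For odd $D$ this is an integral recurrence for the Pfaffian, which
gives its sign.
\item For even $D$ and odd $N$ it leads to determinants with two lists of
nodes, and the same operations show that these are positive. An even order
is then handled through the two odd orders next to it.
\end{enumerate}

The individual devices are known. Subtracting neighboring rows and
integrating over interlacing points is standard for Chebyshev systems
\cite{KS}. For the inversion of nodes, compare Ferrario's work on Pfaffians
of negative powers of differences \cite{Ferrario}. Our exchange of a
Pfaffian with an integral is an elementary case of de Bruijn's formula
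\cite{deBruijn}, another form of which is used in \cite{Ma}. What we add is
the observation that these operations lead from Colombo's Pfaffian back to
Colombo's Pfaffian, together with the short passage to even exponents. No
result from the cited works is assumed.

Sections~\ref{sec:reduction}--\ref{sec:even} carry out the three steps and
contain the whole proof. Section~\ref{sec:remarks} and
Appendix~\ref{app:signs} consist of remarks and checks.

\section{Inversion and differencing}\label{sec:reduction}

The map $a\mapsto1/(c-a)$ is positive and increasing on $(-\infty,c)$. If it
takes $a$ to $u$ and $b$ to $v$, then
\begin{equation}\label{eq:inversion}
 uv\,(b-a)=v-u,\qquad u\,(c-a)=1.
\end{equation}
For a list $u_1<\cdots<u_{k+1}$, define the open box
\[
 Q(u)=(u_1,u_2)\times(u_2,u_3)\times\cdots\times(u_k,u_{k+1}).
\]
Every point of $Q(u)$ is itself a strictly increasing list. Zeroth powers
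are read as $1$.

\begin{lemma}[Reduction by two]\label{lem:reduction}
Let $N\geq3$, $D\geq2$, and $x_1<\cdots<x_N$. Put $u_i=1/(x_N-x_i)$ for
$i<N$. There is a matrix $G$ with $\det G=(u_1\cdots u_{N-1})^D>0$ such that
\begin{equation}\label{eq:block}
 G\,A_{N,D}(x)\,G^{T}=
 \begin{pmatrix}
  C&*&0\\
  {*}&0&1\\
  0&(-1)^D&0
 \end{pmatrix},
\end{equation}
where the block $C$ has order $N-2$ and entries
\begin{equation}\label{eq:C}
 C_{ij}=-D(D-1)\int_{u_i}^{u_{i+1}}\!\int_{u_j}^{u_{j+1}}
 (t-s)^{D-2}\,dt\,ds.
\end{equation}
\end{lemma}

\begin{proof}
For each $i<N$, multiply row $i$ and column $i$ by $u_i^D$. By
\eqref{eq:inversion}, the entries with $i,j<N$ become $(u_j-u_i)^D$, the
last column becomes $(1,\ldots,1,0)^T$, and the last row becomes
$(-1)^D(1,\ldots,1,0)$.

Next subtract row $i+1$ from row $i$, for $i=1,\ldots,N-2$ in this order,
and do the same with the columns. These operations have determinant one and
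produce the last row and column of \eqref{eq:block}. For $i,j\leq N-2$ the
new entry is
\[
 (u_j-u_i)^D-(u_j-u_{i+1})^D-(u_{j+1}-u_i)^D+(u_{j+1}-u_{i+1})^D.
\]
This is the integral of $\partial_s\partial_t(t-s)^D=-D(D-1)(t-s)^{D-2}$
over the rectangle in \eqref{eq:C}.
\end{proof}

\section{The Pfaffian recurrence and odd exponents}\label{sec:odd}

Recall that the Pfaffian of a skew-symmetric matrix $M$ of even order is the
signed sum, over all partitions of the indices into pairs $i<j$, of the
products $\prod M_{ij}$. It satisfies $\Pf(GMG^T)=\det G\cdot\Pf M$ and
$\det M=(\Pf M)^2$.

\begin{proposition}[Pfaffian recurrence]\label{prop:recurrence}
Let $m\geq2$, let $D\geq3$ be odd, and let $x_1<\cdots<x_{2m}$. With
$u_i=1/(x_{2m}-x_i)$ for $i<2m$,
\begin{equation}\label{eq:recurrence}
 \Pf A_{2m,D}(x)=
 \frac{\bigl(-D(D-1)\bigr)^{m-1}}{(u_1\cdots u_{2m-1})^D}
 \int_{Q(u)}\Pf A_{2m-2,D-2}(t)\,dt.
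\end{equation}
\end{proposition}

\begin{proof}
A nonzero term in the Pfaffian of \eqref{eq:block} must pair the index $2m$
with $2m-1$. Hence $\det G\cdot\Pf A_{2m,D}(x)=\Pf C$. In \eqref{eq:C}, for
$i<j$, rename the variables $s,t$ as $t_i,t_j$. A term of $\Pf C$ has $m-1$
factors and uses each of the indices $1,\ldots,2m-2$ exactly once, so
\[
 \prod C_{ij}=\bigl(-D(D-1)\bigr)^{m-1}
 \int_{Q(u)}\prod(t_j-t_i)^{D-2}\,dt,
\]
where both products run over the pairs of that term. Summing with signs
gives \eqref{eq:recurrence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
We use induction on $m$. For $m=1$ the claim is $(x_2-x_1)^D>0$. Let
$m\geq2$. Since $D-2$ is odd and at least $2(m-1)-1$, the integrand in
\eqref{eq:recurrence} has the strict sign $(-1)^{\binom{m-1}2}$ throughout
$Q(u)$. The prefactor has sign $(-1)^{m-1}$, and
$\binom{m-1}2+(m-1)=\binom m2$.
\end{proof}

\section{Two lists of nodes and even exponents}\label{sec:even}

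A term of a determinant uses each index twice, once for a row and once for a
column. We therefore need the matrices
\[
 A_{n,d}(x,y)=\bigl((y_j-x_i)^d\bigr)_{i,j=1}^{n}.
\]

\begin{lemma}[Two lists]\label{lem:two}
Let $n\geq1$ and $d\geq n-1$ be integers with $n+d$ odd. If the lists
$x_1<\cdots<x_n$ and $y_1<\cdots<y_n$ have no common entry, then
$\det A_{n,d}(x,y)>0$.
\end{lemma}

\begin{proof}
For $n=1$ the determinant is an even power of a nonzero number. Let
$n\geq2$. Exchanging $x$ and $y$ multiplies the determinant by
$(-1)^{nd}=1$, so we may assume $x_n<y_n$. Put $u_i=1/(y_n-x_i)$ for
$i\leq n$ and $v_j=1/(y_n-y_j)$ for $j<n$. Multiply row $i$ by $u_i^d$ and,
for $j<n$, column $j$ by $v_j^d$. By \eqref{eq:inversion}, row $i$ becomes
\[
 \bigl((v_1-u_i)^d,\ \ldots,\ (v_{n-1}-u_i)^d,\ 1\bigr).
\]
Subtract row $i+1$ from row $i$ for $i=1,\ldots,n-1$. The last column
becomes $(0,\ldots,0,1)^T$, and the entries with $i,j<n$ become
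$d\int_{u_i}^{u_{i+1}}(v_j-s)^{d-1}\,ds$. By linearity in the rows,
\[
 \det A_{n,d}(x,y)=
 \frac{d^{\,n-1}}{(u_1\cdots u_n\,v_1\cdots v_{n-1})^d}
 \int_{Q(u)}\det A_{n-1,d-1}(s,v)\,ds.
\]
By induction, the integrand is positive outside the finitely many
hyperplanes $s_i=v_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
First let $N\geq3$ be odd. Expanding \eqref{eq:block} along its last column
and last row gives $(\det G)^2\det A_{N,D}(x)=-\det C=\det(-C)$. By
\eqref{eq:C} and linearity in the rows and in the columns,
\[
 \det(-C)=\bigl(D(D-1)\bigr)^{N-2}
 \int_{Q(u)}\!\int_{Q(u)}\det A_{N-2,D-2}(s,t)\,dt\,ds.
\]
By Lemma~\ref{lem:two}, the integrand is positive outside the hyperplanes
$s_i=t_j$. Thus $\det A_{N,D}(x)>0$.

For $N=2$ the determinant is $-(x_2-x_1)^{2D}\neq0$. Finally let $N\geq4$ be
even, so that $D\geq N$ by parity. Add any node $x_{N+1}>x_N$. By the case
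of odd order, the symmetric matrix $M=A_{N+1,D}(x_1,\ldots,x_{N+1})$ and its
leading block $B$ of order $N-1$ both have positive determinant. Let
$\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ be the Schur
complement of $B$ in $M$. Then
\[
 \det M=(ac-b^2)\det B,\qquad \det A_{N,D}(x)=a\det B.
\]
The first identity gives $ac>b^2\geq0$. Hence $a\neq0$, and the second
identity completes the proof.
\end{proof}

\section{Extension and sharpness remarks}\label{sec:remarks}

\begin{remark}[Real exponents]
The proof of Theorem~\ref{thm:odd} also shows that
\[
 (-1)^{\binom m2}
 \Pf\bigl[\sgn(x_j-x_i)\,|x_j-x_i|^\alpha\bigr]_{i,j=1}^{2m}>0
\]
for $m\geq2$ and every real $\alpha>2m-3$. Indeed, the scaling and
differencing are unchanged, and only the entries $C_{ij}$ with $i<j$ enter
the Pfaffian. Their rectangles lie in the half-plane $s\leq t$, so
\eqref{eq:C} holds for them with any $\alpha>1$ in place of $D$. The
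exponent exceeds $1$ at each reduction, and the final Pfaffian of order two
is positive for every real exponent. The bound cannot be lowered, since the
matrix is singular at $\alpha=2m-3$ by Theorem~\ref{thm:colombo}.
\end{remark}

\begin{remark}[Parity in the two-list lemma]
Lemma~\ref{lem:two} fails without its parity condition. For $n=d=2$, the
determinant is $7$ at $x=(0,1)$, $y=(2,3)$, and $-15$ at $x=(0,3)$,
$y=(1,2)$. This is why we use the symmetry of the matrix when $N$ and $D$
are both even.
\end{remark}

\begin{remark}[Provenance]
The statements of Theorems~\ref{thm:colombo}--\ref{thm:even} are due to
\cite{DGM,LTWL,Ma}. We claim no novelty for the statement of
Lemma~\ref{lem:two} either. Its nonvanishing part can be deduced from
Sylvester's rule of signs \cite{Reznick}. For even $d$, the substitution
$x=\tan(\theta/2)$ makes it a determinantal form of the cyclic
variation-diminishing property of the de la Vall\'ee Poussin kernel, due to
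P\'olya and Schoenberg \cite{PS}. We know of no earlier occurrence of the
recurrence \eqref{eq:recurrence}.
\end{remark}

\appendix

\section{Checks of constants and signs}\label{app:signs}

The smallest cases of the reduction can be verified by hand.

\begin{description}
\item[Odd exponent] For $x=(0,1,2,3)$ and $D=3$, the Pfaffian is
$1-64+27=-36$. Here $u=(\frac13,\frac12,1)$, and the right side of
\eqref{eq:recurrence} is
\[
 -6\cdot216\int_{1/3}^{1/2}\!\int_{1/2}^{1}(t_2-t_1)\,dt_2\,dt_1
 =-\frac{6\cdot216}{36}=-36.
\]

\item[Even exponent] For $x=(0,1,2)$ and $D=2$, the determinant is $8$.
Here $u=(\frac12,1)$, $\det G=\frac14$, and $C=(-\frac12)$, in agreement
with $(\det G)^2\det A_{3,2}(x)=-\det C$.
\end{description}

\end{document}
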